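\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention*}{Convention}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hpi}{\mathcal{H}_\pi}
\newcommand{\bh}{\mathcal{B}(\mathcal{H})}
\newcommand{\E}{\mathbb{E}}
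\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\amp}{^{(\infty)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Completely $C^*$-extreme POVMs and UCP maps]{Completely $C^*$-extreme positive operator valued measures and a converse to the operator valued Szeg\H{o} theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normalized positive operator valued measure (POVM), or a unital completely positive map, is called completely $C^*$-extreme if the direct sum of infinitely many copies of it is $C^*$-extreme. We classify these for POVMs on countably generated spaces and for maps on separable type I $C^*$-algebras. They are exactly the compressions to invariant subspaces of scattered maximal subdiagonal algebras, where scattered means that the kernel of the expectation contains no nonzero idempotent ideal. In particular, every such POVM is a countable direct sum of Toeplitz POVMs on scalar abstract Hardy spaces. The classification comes from a converse to the operator valued Szeg\H{o} theorem: a weak* closed algebra with semifinite diagonal has factorization with operator coefficients if and only if it is a scattered maximal subdiagonal algebra. The theorem fails for type III diagonals. We also answer a question of Banerjee, Bhat and Kumar by producing $C^*$-extreme maps on $\ell^\infty$ which are not $*$-homomorphisms.
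\end{abstract}

\maketitle

\section{Introduction}

In $C^*$-convexity, introduced by Loebl and Paulsen \cite{LP}, the scalar weights of a convex combination are replaced by operators. Farenick and Morenz \cite{FM} carried the notion over to unital completely positive (UCP) maps from a $C^*$-algebra into $\bh$. For finite dimensional $\h$, their work and that of Farenick and Zhou \cite{FZ} gives a complete list of the $C^*$-extreme points: they are direct sums of nested families of pure maps. In infinite dimensions a new kind of example appears, namely the map sending $f\in C(\T)$ to its Toeplitz operator (Example 2, \cite{FM}).

Banerjee, Bhat and Kumar \cite{BBK} studied the commutative case through positive operator valued measures (POVMs). They proved that atomic $C^*$-extreme POVMs are spectral and reduced the general problem to non-atomic POVMs, whose structure they left open. Bhat and Kumar \cite{BK} then described the $C^*$-extreme direct sums of pure maps in terms of nests. They also observed that every $C^*$-extreme map $\phi$ determines an algebra $\A_\phi$ with \emph{factorization}: each positive invertible operator in the commutant of the dilation equals $a^*a$ with $a,a^{-1}\in\A_\phi$. To understand $C^*$-extreme maps one therefore has to know which algebras have factorization.

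Many algebras are known to have this property. Szeg\H{o}'s theorem gives it for $H^\infty(\T)$, and Devinatz \cite{Dev} allowed operator coefficients. It holds for ordered groups \cite{HL}, for finite maximal subdiagonal algebras \cite{Arv67} and for subdiagonal algebras of type 1 \cite{Ji}. Larson \cite{Lar} proved that a nest algebra has it exactly when the complete nest is countable, and Pitts \cite{Pit} treated nests in factors. Ji and Saito \cite{JS} gave a criterion for maximal subdiagonal algebras in terms of idempotents. Much less is known in the converse direction. Blecher and Labuschagne \cite{BL} recover a subdiagonal algebra from factorization, but they assume that a trace preserving multiplicative expectation is given. The closest results without such an assumption concern type I factors. Juschenko \cite{Jus} settled matrix algebras, and Jia and Ji \cite{JJ} recently showed that a weakly closed algebra with factorization in $\bh$ is a nest algebra, answering a question from \cite{BK2}.

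Our main goal is a converse in general von Neumann algebras, for factorization with operator coefficients. Let $\A$ be a weak* closed unital subalgebra of a von Neumann algebra $\M$, and suppose that $\M$ is of type I or that $\A\cap\A^*$ is semifinite. We prove that \emph{$\A\bar\otimes\B(\ell^2)$ has factorization if and only if $\A$ is a scattered maximal subdiagonal algebra} (Theorem \ref{main}). The expectation is not assumed; it is constructed from the factorization. Scattered means that the transfinite powers of the kernel of the expectation reach zero, and it plays the part of Larson's countability condition. The core of a type III factor shows that some hypothesis on $\A\cap\A^*$ is necessary (Example \ref{core}).

Call a UCP map \emph{completely $C^*$-extreme} if the direct sum of infinitely many copies of it is $C^*$-extreme. This class contains every $C^*$-extreme map $\phi$ which is unitarily equivalent to $\phi\oplus\phi$. It also contains the Toeplitz map and the $C^*$-extreme direct sums of pure maps. We classify it for all separable type I $C^*$-algebras and for POVMs, with no restriction on the multiplicity of the dilation (Theorem \ref{ucp}). For POVMs the building blocks are scalar: \emph{every completely $C^*$-extreme POVM is a countable direct sum of Toeplitz POVMs on abstract Hardy spaces} (Theorem \ref{povm}). We do not classify the $C^*$-extreme maps which fail to be completely $C^*$-extreme. For those on type I algebras we prove only that the range generates a type I von Neumann algebra (Corollary \ref{range}).

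Several classical ideas enter the proof. Baire's theorem shows that factorization is automatically continuous. The expectation is obtained from a Hankel operator whose largest singular value is isolated, following the methods of Helson and Szeg\H{o} \cite{HSz} and of Adamyan, Arov and Krein \cite{AAK}. Scatteredness is proved by transplanting Larson's idempotent, a step which resembles Whitehead's construction of projective modules from idempotent ideals \cite{Whi}.

The paper is arranged as follows. Section \ref{basic} recalls factorization and subdiagonal algebras and introduces scattered algebras. Section \ref{continuity} contains the continuity results and their consequences for the diagonal. The main theorem is proved in Section \ref{mainsec}. In Section \ref{applications} we apply it to UCP maps and POVMs, and we answer the question on $\ell^\infty$ raised at the end of \cite{BBK}.

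\begin{convention*}
Hilbert spaces are complex and separable, with inner products linear in the second variable. This includes the spaces of minimal dilations, which are automatically separable for separable $C^*$-algebras and countably generated $\sigma$-algebras. Von Neumann algebras other than biduals have separable predual. We write $[S]$ for the closed linear span of $S$, in norm for vectors and in the weak* topology for operators. The letter $\A$ always denotes a weak* closed unital subalgebra of a von Neumann algebra $\M$, and $\D=\A\cap\A^*$ is its \emph{diagonal}. The standard form $L^2(\M)$ carries the usual left and right actions. For $S\subseteq\M$, the set of matrices in $\M\bar\otimes\B(\ell^2)$ with entries in $S$ is denoted by $S\amp$.
\end{convention*}

\section{Basic Properties of Algebras with Factorization}\label{basic}

\subsection{$C^*$-extreme points and factorization}
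Let $\A^{-1}$ be the group of invertible elements of the algebra $\A$. We say that $\A$ has \emph{factorization} if every positive invertible $D\in\M$ equals $a^*a$ for some $a\in\A^{-1}$. Such an $a$ is unique up to left multiplication by a unitary of $\D$. If $\D$ is properly infinite, then the pairs $(\M,\A)$ and $(\M\amp,\A\amp)$ are isomorphic.

\begin{definition}
A UCP map $\phi:\Cs\to\bh$ on a unital $C^*$-algebra is \emph{$C^*$-extreme} if, whenever $\phi=\sum_{i=1}^nT_i^*\phi_i(\cdot)T_i$ with UCP maps $\phi_i$ and invertible $T_i\in\bh$, each $\phi_i$ is unitarily equivalent to $\phi$. It is \emph{completely $C^*$-extreme} if $\phi\amp=\phi(\cdot)\otimes I_{\ell^2}$ is $C^*$-extreme.
\end{definition}

We regard a normalized POVM as a UCP map on the algebra of bounded measurable functions. A completely positive map dominated by it again comes from a POVM, so our definition agrees with that of \cite{BBK}.

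Let $(\pi,V,\hpi)$ be the minimal Stinespring triple of $\phi$. Identify $\h$ with $V\h$ and put
\[
\M_\phi=\pi(\Cs)',\qquad \A_\phi=\{x\in\M_\phi: x\h\subseteq\h\}.
\]
The diagonal of $\A_\phi$ is isomorphic to $\phi(\Cs)'$ (Theorem 1.3.1, \cite{Arv69}), and the algebra of $\phi\amp$ is $\A_\phi\amp$. We use the criterion of Farenick and Zhou in the following form.

\begin{proposition}[Section 2, \cite{BK}]\label{FZ}
If $\phi$ is $C^*$-extreme, then $\A_\phi$ has factorization in $\M_\phi$. The converse holds if every positive $D\in\M_\phi$ with $V^*DV$ invertible is itself invertible.
\end{proposition}

\subsection{Subdiagonal algebras}
Following Arveson \cite{Arv67}, $\A$ is \emph{subdiagonal} if $\A+\A^*$ is weak* dense in $\M$ and some faithful normal conditional expectation $\E:\M\to\D$ is multiplicative on $\A$. It is \emph{maximal} if no larger algebra is subdiagonal for $\E$. We put $\A_0=\A\cap\ker\E$.

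\begin{theorem}\label{known}
Let $\A$ be subdiagonal. Let $\omega=\omega\circ\E$ be a faithful normal state, with vector $\xi\in L^2(\M)_+$. Then $\A$ is maximal if and only if it is invariant under the modular group of $\omega$ \textup{(Theorem 2.4, \cite{JOS}; Theorem 1.1, \cite{Xu})}. In that case the following hold.
\begin{enumerate}
\item We have $H^2:=[\A\xi]=[\xi\A]$ and $H^2_0:=[\A_0\xi]=[\xi\A_0]$, and $L^2(\M)=H^2_0\oplus L^2(\D)\oplus[\xi\A_0^*]$. An element $x\in\M$ lies in $\A$ if and only if $x\xi\in H^2$. \textup{(This follows from modular invariance and Theorem 2.2.1, \cite{Arv67}.)}
\item If $\zeta\in L^2(\M)$ is orthogonal to $\zeta\A_0$, with polar decomposition $\zeta=v|\zeta|$, then $|\zeta|\in L^2(\D)$ and $v^*v\in\D$ \textup{(Lemma 3.2, \cite{Ji})}.
\item If $\A_0$ contains no nonzero idempotent, then $\A$ has factorization \textup{(Theorem 3.8, \cite{JS})}.
\end{enumerate}
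\end{theorem}

The modular criterion shows that if $\A$ is maximal subdiagonal, then so are $\A\amp$ and the corners $p\A p$ for projections $p\in\D$.

\begin{lemma}\label{cutoff}
Let $\A$ be maximal subdiagonal with factorization, and let $\omega,\xi$ be as above.
\begin{enumerate}
\item $\A_0$ contains no nonzero idempotent.
\item Let $\mathcal J$ be a right ideal of $\A$, not necessarily closed. A contraction $x\in\M$ with $x\xi\in[\mathcal J\xi]$ is a strong limit of elements of $\mathcal J$ of norm less than $1$.
\item If $x=x^*\in\M$ and $\omega(a^*xa)\geq0$ for all $a\in\A$, then $x\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given an idempotent $p\in\A_0$, write $p^*p+(1-p)^*(1-p)=a^*a$ with $a\in\A^{-1}$. Then $a^*ap=p^*a^*a$, so $apa^{-1}$ is self-adjoint. It therefore lies in $\D\cap\A_0=\{0\}$.

(2) Choose $y\in\mathcal J$ with $\|(x-y)\xi\|\leq\epsilon^2$. Write $1+\epsilon^{-2}(x-y)^*(x-y)=a^*a$, where $a\in\A^{-1}$ is normalized so that $\E(a)\geq0$. Then $g=a^{-1}$ is a contraction and $\|(x-y)g\|\leq\epsilon$. By the inequalities of Jensen and Schwarz,
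\[
\omega(g)=\omega(\E(a)^{-1})\geq\omega(\E(a)^2)^{-1/2}\geq\omega(a^*a)^{-1/2}\geq1-\epsilon^2/2 .
\]
Hence $\|(1-g)\xi\|\leq\epsilon$. So $yg\in\mathcal J$ satisfies $\|yg\|\leq1+\epsilon$ and $\|(yg-x)\xi\|\leq2\epsilon$. Divide by $1+2\epsilon$ and let $\epsilon\to0$.

(3) The form of $x$ is nonnegative on $H^2$. Given $y\in\M$ and $\epsilon>0$, factor $(yy^*+\epsilon)^{-1}$ to get $b\in\A$ with $bb^*=yy^*+\epsilon$. Since $\xi b\in H^2$, we have $\langle\xi y,x\xi y\rangle+\epsilon\langle\xi,x\xi\rangle=\langle\xi b,x\xi b\rangle\geq0$. The vectors $\xi y$ are dense.
\end{proof}

\subsection{Scattered algebras}

\begin{definition}
A subdiagonal algebra $\A$ is \emph{scattered} if the only weak* closed two-sided ideal $\I\subseteq\A_0$ with $\I=[\I\cdot\I]$ is zero.
\end{definition}

Put $\I_0=\A_0$ and $\I_{\alpha+1}=[\I_\alpha\cdot\I_\alpha]$, and take intersections at limit ordinals. This chain stops at a countable ordinal, and $\A$ is scattered exactly when it stops at zero. Any subset $S\subseteq\A_0$ with $S\subseteq[S\cdot S]$ generates an ideal as in the definition. It follows that scatteredness passes to corners and to $\A\amp$.

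\begin{example}\label{groups}
Let $\Gamma$ be a countable totally ordered abelian group, and let $H^\infty(\widehat\Gamma)\subseteq L^\infty(\widehat\Gamma)$ be spanned by the nonnegative characters. Then $\I_\alpha$ is spanned by a set $P_\alpha\subseteq\Gamma$, where $P_0=\{\gamma>0\}$ and $P_{\alpha+1}=P_\alpha+P_\alpha$. The algebra is scattered for $\Gamma=\mathbb Z^n$ with the lexicographic order, and it is not scattered for $\Gamma=\mathbb Q$.
\end{example}

\section{Continuity of Factorization}\label{continuity}

In this section $\A$ has factorization in $\M$, and $\xi\in L^2(\M)$ is a cyclic and separating unit vector. No assumption is made on $\A\amp$.

\subsection{Two applications of Baire's theorem}

\begin{proposition}\label{baire}
If $a_n\in\A^{-1}$ and $\|a_n^*a_n-1\|\to0$, then there are unitaries $w_n\in\D$ with $w_na_n\to1$ strongly. Moreover, $\A+\A^*$ is weak* dense in $\M$.
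\end{proposition}
\begin{proof}
Let $\mathcal P$ be the set of positive invertible elements of $\M$. It is a Baire space in the norm topology. It also carries the separable pseudometric
\[
\varrho(a^*a,b^*b)=\inf\{\|(wa-b)\xi\|: w\in\D\text{ unitary}\},\qquad a,b\in\A^{-1}.
\]
We must show that the identity map $\iota:(\mathcal P,\|\cdot\|)\to(\mathcal P,\varrho)$ is continuous at $1$.

An open $\varrho$-ball has the form $\{a^*a:a\in\A^{-1},\ \|(a-b)\xi\|<r\}$. For each $k$, the set of $a\in\A^{-1}$ with $\|a\|,\|a^{-1}\|\leq k$ is Polish in the strong* topology. The map $a\mapsto a^*a$ sends it continuously into $\{D:k^{-2}\leq D\leq k^2\}$, which is Polish in the strong topology. The ball is thus a countable union of sets obtained by the Souslin operation from strongly closed, hence norm closed, sets. So it has the Baire property in $\mathcal P$ (29.14, \cite{Kec}). Consequently the restriction of $\iota$ to some comeagre set $\Omega$ is continuous (8.38, \cite{Kec}).

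The maps $D\mapsto c^*Dc$, for $c\in\A^{-1}$, are homeomorphisms of $\mathcal P$ which act transitively. They preserve $\varrho$-convergence of bounded sequences, because $\xi$ is separating. By translating $\Omega$, we see that every $D\in\mathcal P$ belongs to a comeagre set $\Omega_D$ on which $\iota$ is continuous. Now let $D_n\to1$ in norm. Choose $D_n'\in\Omega_{D_n}\cap\Omega_1$ within $1/n$ of $D_n$, both in norm and for $\varrho$. Then $\varrho(D_n',1)\to0$, and so $\varrho(D_n,1)\to0$.

For the last assertion let $h=h^*\in\M$. For large $n$ write $1+h/n=a_n^*a_n$, with $a_n\to1$ strongly. Then $n(a_n^*-a_n^{-1})=ha_n^{-1}\to h$ strongly.
\end{proof}

Let $z_0\in\M^{**}$ be the central projection which supports the normal functionals. The next result is of F.~and M.~Riesz type. For finite subdiagonal algebras, compare \cite{Ued}.

\begin{proposition}\label{riesz}
There is a net of contractions $g_i\in\A$ converging to $z_0$ in the strong* topology of $\M^{**}$.
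\end{proposition}
\begin{proof}
Give $\mathcal Q=\{D\in\M:\frac14\leq D\leq1\}$ the strong topology. For $\eta\in L^2(\M)$ and $D\in\mathcal Q$ put
\begin{align*}
N_\eta(D)&=\max\{\re\langle\eta,a\xi\rangle:a\in\A,\ a^*a\leq D\},\\
N'_\eta(D)&=\max\{\re\langle\eta,b^*\xi\rangle:b\in\A,\ bb^*\leq D^{-1}\}.
\end{align*}
By weak* compactness these functions are upper semicontinuous on the Polish space $\mathcal Q$, so each is continuous at the points of a comeagre set. They are uniformly Lipschitz in $\eta$. Hence all of them are continuous at some point $D_0=a_0^*a_0$, with $a_0\in\A^{-1}$.

By Kaplansky's theorem, a net $D_i\in\mathcal Q$ converges strongly in $\M^{**}$ to $D_0z_0+\frac14(1-z_0)$. In particular $D_i\to D_0$ in $\mathcal Q$. Let $a_i$ attain the maximum $N_{a_0\xi}(D_i)$. Then $\limsup\|a_i\xi\|\leq\|a_0\xi\|$ and $\lim\re\langle a_0\xi,a_i\xi\rangle\geq\|a_0\xi\|^2$, so $a_i\xi\to a_0\xi$. A weak* cluster point $a\in\A^{\perp\perp}\subseteq\M^{**}$ of this net satisfies
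\[
az_0=a_0z_0,\qquad\|a(1-z_0)\|\leq\tfrac12 .
\]
The same argument with $N'$ and a net converging to $D_0z_0+(1-z_0)$ gives $b\in\A^{\perp\perp}$ with $bz_0=a_0^{-1}z_0$ and $\|b(1-z_0)\|\leq1$. Thus $z_0=\lim_n(ab)^n\in\A^{\perp\perp}$. By Goldstine's theorem $z_0$ is in the weak* closure of the unit ball of $\A$. This ball is convex, so it has the same strong* closure.
\end{proof}

\subsection{The diagonal}

\begin{proposition}\label{tight}
Let $\omega$ be a normal state of $\M$, and let $\N=\{y\in\D:\omega(yd)=\omega(dy)\text{ for all }d\in\D\}$. Then the states $\omega(u^*\cdot u)$, for unitaries $u\in\N$, form a relatively weakly compact subset of $\M_*$.
\end{proposition}
\begin{proof}
We first claim that if $y_n\in\N$ and $c_n,c_n'\in\A$ are contractions with $\|c_n'-c_n^*\|\to0$, then
\begin{equation}\label{central}
\omega(y_nc_n-c_ny_n)\to0 .
\end{equation}
By linearity, using $c_n+c_n'$ and $i(c_n-c_n')$, we may assume that $y_n\geq0$ and $c_n'=c_n$. Fix a real $t$ with $|t|\leq1$. Proposition \ref{baire} applies to $e^{itc_n}$ and gives unitaries $w_n\in\D$ with $e^{itc_n}-w_n\to0$ strongly. The functional $\omega(y_n\,\cdot)$ is positive on $\D$, so $|\omega(y_nw_n)|\leq\omega(y_n)$. Therefore
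\[
\omega(y_n)-t\im\omega(y_nc_n)-t^2\leq\re\omega(y_ne^{itc_n})\leq\omega(y_n)+o(1).
\]
Taking small $t$ of both signs gives $\im\omega(y_nc_n)\to0$, which is \eqref{central}.

Let $q_k$ map the unit disc conformally onto the ellipse with major axis $[-1,1]$ and minor semi-axis $1/k$, with $q_k(0)=0$ and $q_k(1)=1$. If $g\in\A$ is a contraction, then so is $f=q_k(g)$, and the unitary dilation of $g$ shows that $\|f-f^*\|\leq2/k$. Apply \eqref{central} with $y=u^*$, $c=fu$ and $c'=u^*f$. We obtain
\[
\epsilon_k:=\sup_{g,u}|\omega(u^*q_k(g)u)-\omega(q_k(g))|\to0 .
\]
Let $\sigma\in\M^*$ be in the weak* closure of our set of states. For the net of Proposition \ref{riesz} we have $q_k(g_i)\to z_0$, so $|\sigma(z_0)-1|\leq\epsilon_k$ for every $k$. Hence $\sigma$ is normal. The weak* closure thus lies in $\M_*$, and it is weakly compact there.
\end{proof}

\begin{theorem}\label{diagonal}
Let $\A$ have factorization in $\M$.
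\begin{enumerate}
\item If $e\neq0$ is a finite projection of $\D$, then $e\M e$ has a faithful normal state whose centralizer contains $e\D e$.
\item If $\M$ is of type I, then so is $\D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi$ be a normal state of $\D$ with support $e$, and let $\N_0$ be its centralizer in $e\D e$. Let $\omega$ be a normal extension of $\psi$ to $\M$. By Proposition \ref{tight} and the theorem of Ryll-Nardzewski, the closed convex hull of the orbit of $\omega$ under the unitaries of $\N_0$ contains a fixed point $\omega'$. It still extends $\psi$.

(1) Take $\psi$ tracial on $e\D e$. Let $\omega_1$ be a faithful normal state of $e\M e$, and let $k$ be the density of its restriction with respect to $\psi$. Put $k_n=k^{-1/2}\chi_{[2^n,2^{n+1})}(k)$. Then $\omega=\sum_{n\in\mathbb Z}\omega_1(k_n\cdot k_n)$ extends $\psi$ and is faithful on $e\M e$. The null projection $q\in e\M e$ of the resulting $\omega'$ commutes with $e\D e$. Hence $\omega(q)=\omega'(q)=0$, and so $q=0$.

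(2) If $\D$ is not of type I, we can choose $\psi$ so that $\N_0$ is of type II$_1$. This is clear if $\D$ has a type II summand. Otherwise we use the fact that a type III algebra with separable predual has a faithful normal state with type II$_1$ centralizer (Theorem 11.1, \cite{HS}). The support $s$ of $\omega'$ commutes with $\N_0$, and $\N_0s\cong\N_0$ lies in the centralizer of $\omega'$ on $s\M s$. So $\N_0s$ is the range of a faithful normal conditional expectation on a type I algebra. By \cite{Tom} it is of type I, a contradiction.
\end{proof}

\section{Main Results on Factorization}\label{mainsec}

In the first three subsections we assume that \emph{$\A\amp$ has factorization and $\D$ is semifinite}, and we prove that $\A$ is maximal subdiagonal.

Let $e\in\D$ be a finite projection with central support $1$. Then $e\otimes1$ is equivalent to $1$ in $\D\amp$, so $\A\amp\cong(e\A e)\amp$. We may therefore replace $\A$ by $e\A e$. By Theorem \ref{diagonal}, applied to $\A\amp$, we now have a faithful normal state $\omega$ on $\M$ with $\D$ in its centralizer. Let $\E_0:\M\to\D$ be the $\omega$-preserving conditional expectation. In general it is not multiplicative on $\A$. We write $\|x\|_\omega^2=\omega(x^*x)$.

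Compressing to a corner of $\A\amp$, we see that $\A+\A^*$ is weak* dense in $\M$ and that the conclusion of Proposition \ref{riesz} holds for $\A$.

\subsection{A Nehari type theorem}

\begin{lemma}\label{nehari}
Let $\M$ act normally on $\K$. Let $K,K_*\subseteq\K$ be closed subspaces invariant under $\A$ and $\A^*$ respectively. For each $y_0\in\M'$ there is $y\in\M'$ with $P_{K_*}yP_K=P_{K_*}y_0P_K$ and $\|y\|=\|P_{K_*}y_0P_K\|$.
\end{lemma}
\begin{proof}
Put $r=\|P_{K_*}y_0P_K\|$. The functionals $f(y)=\langle l,(y\otimes1)k\rangle$, with $k\in K\otimes\ell^2$ and $l\in K_*\otimes\ell^2$, form a subspace of the predual of $\M'$. If $D=a^*a$ with $a$ invertible in $\A\amp$, then $f(y_0)=\langle(a^*)^{-1}l,(y_0\otimes1)ak\rangle$. Hence
\[
|f(y_0)|^2\leq r^2\langle k,Dk\rangle\langle l,D^{-1}l\rangle .
\]
By Alberti's formula \cite{Alb}, the infimum of $\langle k,Dk\rangle\langle l,D^{-1}l\rangle$ over positive invertible $D\in\M\amp$ is the supremum of $|\langle l,xk\rangle|^2$ over contractions $x$ in the commutant of $\M\amp$. This supremum is $\|f\|^2$. So $|f(y_0)|\leq r\|f\|$, and the Hahn--Banach theorem provides $y$.
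\end{proof}

\subsection{A weighted inequality}

\begin{lemma}\label{weighted}
For each $\epsilon>0$ there are $C\geq\epsilon$ and a normal positive functional $\nu$ on $\M$, with $\nu(1)\leq1$ and $\nu(dx)=\nu(xd)$ for $d\in\D$ and $x\in\M$, such that
\begin{equation}\label{ineq}
\|a-\E_0(a)\|_\omega^2\leq\epsilon\,\nu(a^*a)+C\,\nu(|a-b^*|^2)\qquad\text{for all }a,b\in\A .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $c_n\in\A\amp$, $\|c_n\|\leq3/4$ and $\|c_n-c_n^*\|\to0$. The elements $(1-c_n^2)^{1/2}\pm ic_n$, defined by power series, are mutually inverse in $\A\amp$ and asymptotically unitary in norm. Applying Proposition \ref{baire} to both, we find $d_n\in\D\amp$ with $c_n-d_n\to0$ strongly. Now suppose that $A_n,B_n\in\A\amp$, $\|A_n\|\leq1$ and $\|A_n-B_n^*\|\to0$. Using $(A_n+B_n)/4$ and $i(A_n-B_n)/4$, we get the same conclusion for $A_n$.

Take $A_n$ to be a finite column and $B_n$ a finite row, and recall that $\E_0(a)$ is the best approximation to $a$ from $\D$ for $\|\cdot\|_\omega$. We conclude that there is $\delta\in(0,1)$ such that, for all finite families in $\A$,
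\[
\sum_ja_j^*a_j\leq1\quad\text{and}\quad\sum_j|a_j-b_j^*|^2\leq\delta^2\quad\Longrightarrow\quad\sum_j\|a_j-\E_0(a_j)\|_\omega^2\leq\epsilon .
\]
Put $C=\epsilon/\delta^2$. By homogeneity, no sum of elements of the form
\[
\epsilon\,a^*a+C|a-b^*|^2-\|a-\E_0(a)\|_\omega^2\,1
\]
is negative and invertible. These sums form a convex cone, so the Hahn--Banach theorem gives a state $\nu\in\M^*$ satisfying \eqref{ineq}.

Replace $(a,b)$ by $(ag_i,g_ib)$, with $g_i$ as in Proposition \ref{riesz}, and pass to the limit. This shows that the normal part of $\nu$ also satisfies \eqref{ineq}, so we may take $\nu$ normal.

Next replace $(a,b)$ by $(au,u^*b)$ for a unitary $u\in\D$. The left side is unchanged, so \eqref{ineq} holds on the closed convex hull of the functionals $\nu(u^*\cdot u)$. This hull is weakly compact, because $\nu$ is a norm limit of positive functionals dominated by multiples of $\omega$. By the theorem of Ryll-Nardzewski it contains a fixed point.
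\end{proof}

\subsection{Construction of the expectation}

\begin{proposition}\label{local}
For each $\epsilon\in(0,\frac12)$ there are a central projection $z$ of $\D$ with $\omega(z)\geq1-2\epsilon$ and a normal completely positive map $\E_z:\M\to\D z$ which is multiplicative on $\A$ and satisfies $\E_z(d)=dz$ for $d\in\D$.
\end{proposition}
\begin{proof}
Take $\nu$ and $C$ from Lemma \ref{weighted}. Both $\nu$ and $\omega$ are traces on $\D$. Let $z$ be the central projection on which the density of $\epsilon\nu|_\D$ with respect to $\omega|_\D$ is at most $\frac12$. Then $\omega(z)\geq1-2\epsilon$. Put
\[
\alpha=2\omega+C\nu,\qquad\beta=\alpha-\omega+\epsilon\nu .
\]
Then $\omega\leq\beta$ and $\alpha\leq2\beta$. On $\D z$ the functional $\alpha$ is dominated by a multiple of $\omega$, and $\beta\leq\alpha-\omega/2$. Hence $\alpha\geq s_1^2\beta$ on $\D z$ for some $s_1>1$. Fix $s\in(1,s_1)$.

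Below, bimodule means $\D$-bimodule. The bimodule endomorphisms of $L^2(\D)z$ are the multiplications by central elements of $\D z$.

\emph{Step 1: a Hankel operator with a spectral gap.} The vectors $\xi_\alpha,\xi_\beta\in L^2(\M)_+$ of $\alpha$ and $\beta$ commute with $\D$. Consider the bimodules
\[
K=[\A z\xi_\beta],\qquad E=[\D z\xi_\beta]\cong L^2(\D)z,\qquad K_*=[\A^*\xi_\alpha].
\]
Define $y_1\in\M'$ by $y_1x\xi_\beta=x\xi_\alpha$, and put $\Gamma=P_{K_*}y_1|_K$. The formula $Qa\xi_\beta=\E_0(a)\xi_\beta$, for $a\in\A z$, defines a bounded idempotent of $K$ onto $E$. Both $\Gamma$ and $Q$ are bimodule maps. If $a\in\A z$ and $\E_0(a)=0$, then \eqref{ineq} gives
\[
\|\Gamma a\xi_\beta\|^2=\alpha(a^*a)-\inf_{b\in\A}\alpha(|a-b^*|^2)\leq\alpha(a^*a)-\omega(a^*a)+\epsilon\nu(a^*a)=\|a\xi_\beta\|^2 .
\]
Thus $\Gamma$ is contractive on $\ker Q$. On the other hand, $\|\Gamma k\|\geq s_1\|k\|$ for $k\in E$.

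Let $F\supseteq F_1$ be the spectral subspaces of $|\Gamma|$ for $(1,\infty)$ and $(s,\infty)$. The two estimates show that $P_{F_1}|_E$ and $Q|_F$ are injective. Polar decomposition gives isometric bimodule maps $E\to F_1$ and $F\to E$. Their composite is an isometric endomorphism of $E$, so it is onto. Hence $F_1=F\cong L^2(\D)z$. It follows that $|\Gamma|k=kt$ for $k\in F$, where $t\geq sz$ is central in $\D z$.

\emph{Step 2: subspaces at a positive angle.} The operator $k\mapsto\Gamma(kt^{-1})$ is the compression of an element of $\M'$. Its modulus is $1$ on $F$ and at most $1/s$ on $K\ominus F$. By Lemma \ref{nehari} it equals $P_{K_*}y|_K$ for a contraction $y\in\M'$. On $F$, therefore, $y$ is an isometric bimodule map into $K_*$. Since $y^*y\in\M'$ fixes $F$, the operator $y$ is isometric on $[\M F]$. Put
\[
F'=yF,\qquad\K=[\M F'],\qquad L=[\A F'],\qquad L_*=[\A^*F']\subseteq K_* .
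\]
We have $L\ominus F'=y([\A F]\ominus F)$, and so $\|P_{L_*}P_{L\ominus F'}\|\leq1/s$. In particular $L\cap L_*=F'$. Also $L+L_*$ is dense in $\K$. The structure theorem for two subspaces \cite{Hal}, applied in $\K\ominus F'$, now gives
\[
\|P_{L^\perp}P_{L_*^\perp}\|\leq1/s,
\]
where complements are taken in $\K$.

\emph{Step 3: an invariant complement.} Apply Lemma \ref{nehari} in $\K$ to $L_*^\perp$, $L^\perp$ and $y_0=1$. We find that the set
\[
\mathcal V=\{v\in\B(\K):v\text{ commutes with }\M,\ \|v\|\leq1/s,\ (1-v)L_*^\perp\subseteq L\}
\]
is nonempty. It is convex, weak* compact, and invariant under conjugation by the right action of the unitaries of $\D$. Let $\eta\in F'$ be a vector which commutes with $\D$ and generates $F'$. It is cyclic for $\M$ in $\K$, and the conjugations preserve $\|v\eta\|$. The unique $v\in\mathcal V$ minimizing $\|v\eta\|$ therefore commutes with the right action of $\D$.

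So $L_0=(1-v)L_*^\perp$ is a closed $\A$-invariant sub-bimodule of $L$. The compression of $1-v$ to $L_*^\perp$ is invertible, and hence $\K$ is the topological direct sum of $L_*$ and $L_0$. Intersecting with $L$, we see that $L$ is the topological direct sum of $F'$ and $L_0$. Thus the bimodule $W=L\ominus L_0$ is isomorphic to $L^2(\D)z$.

For $x\in\M$, the compression $P_Wx|_W$ commutes with the right action of $\D$. It is therefore left multiplication by an element $\E_z(x)\in\D z$. The map $\E_z$ is multiplicative on $\A$ because $L$ and $L_0$ are $\A$-invariant. Its other properties are immediate.
\end{proof}

\begin{theorem}\label{subdiag}
If $\A\amp$ has factorization and $\D$ is semifinite, then $\A$ is maximal subdiagonal.
\end{theorem}
\begin{proof}
We keep the reduction made above. Take $z_n$ from Proposition \ref{local} with $\epsilon\to0$, and choose orthogonal central projections $z_n'\leq z_n$ with sum $1$. Then $\sum_n\E_{z_n}(\cdot)z_n'$ is a normal conditional expectation onto $\D$ which is multiplicative on $\A$. Tensor it with the identity of $\B(\ell^2)$ and call the result $\E$. The original algebra is a corner of $\A\amp$, so it suffices to treat $\A\amp$. For this algebra we now write $\A$. It has factorization, and $\A+\A^*$ is dense.

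Let $p$ be the support projection of $\E$. For $\epsilon>0$ write $p+\epsilon(1-p)=a^*a$ with $a\in\A^{-1}$. Then $\E(a^*a)=1=\E(a^{-1}(a^{-1})^*)$. By the Schwarz inequality, $\E(a)$ and $\E(a)^{-1}=\E(a^{-1})$ are contractions. So $\E(a)$ is unitary, and we may assume that it equals $1$. Then $\E(|a-1|^2)=0$, whence $ap=p$ and $\|a-p\|\leq\sqrt\epsilon$. Letting $\epsilon\to0$ gives $p\in\D$, and so $p=\E(p)=1$. Thus $\E$ is faithful.

Finally, let $\A_1\supseteq\A$ be subdiagonal for $\E$, and let $x\in\A_1^{-1}$. Write $x^*x=a^*a$ with $a\in\A^{-1}$. The unitary $xa^{-1}$ lies in $\A_1\cap\A_1^*=\D$, so $x\in\A$. Since $\A_1^{-1}$ spans $\A_1$, we get $\A_1=\A$.
\end{proof}

\subsection{Idempotent ideals}
The next theorem needs no assumption on the type of $\D$.

\begin{theorem}\label{scattered}
Let $\A$ be maximal subdiagonal. Then $\A\amp$ has factorization if and only if $\A$ is scattered.
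\end{theorem}
\begin{proof}
The entries of an idempotent in $\A_0\amp$ form a set $S$ with $S\subseteq[S\cdot S]$. If $\A$ is scattered they vanish, and Theorem \ref{known}(3) applies.

Conversely, suppose that $\A\amp$ has factorization and that $0\neq\I=[\I\cdot\I]\subseteq\A_0$ is an ideal. Replacing $\A$ and $\I$ by $\A\amp$ and $\I\amp$, we may assume that $\D$ is properly infinite. So $\A$ has factorization too.

We claim that \emph{every contraction in $\I$ is a strong limit of products of two contractions in $\I$.} With isometries $v_j\in\D$ having orthogonal ranges, we can write $\sum b_jc_j=(\sum b_jv_j^*)(\sum v_jc_j)$. Hence the products $bc$, for $b,c\in\I$, form a right ideal which is weak* dense in $\I$. By Lemma \ref{cutoff}(2), a contraction in $\I$ is a strong limit of such products with $\|bc\|<1$. Write $b^*b+\epsilon=a^*a$ with $a\in\A^{-1}$. Then $bc=(ba^{-1})(ac)$, where $\|ba^{-1}\|\leq1$ and $\|ac\|^2\leq\|bc\|^2+\epsilon\|c\|^2\leq1$ for small $\epsilon$. This proves the claim.

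Let $J_n=\{j2^{-n}:0\leq j\leq2^n\}$ and $J=\bigcup_nJ_n$. Start with a nonzero contraction $x=x^{0}_{1,0}\in\I$. Suppose that contractions $x^n_{t,s}\in\I$ are given for $s<t$ in $J_n$, with $x^n_{u,t}x^n_{t,s}=x^n_{u,s}$. Approximate each of the $2^n$ elements with consecutive indices by a product of two contractions in $\I$. Multiplication is strongly continuous on bounded sets, so we obtain a system $x^{n+1}$ of the same kind on $J_{n+1}$ with
\[
\|(x^{n+1}_{t,s}-x^n_{t,s})\xi\|\leq2^{-n-2}\|x\xi\|\qquad\text{for }s<t\text{ in }J_n .
\]
The strong limits are contractions $x_{t,s}\in\I$ satisfying $x_{u,t}x_{t,s}=x_{u,s}$ for $s<t<u$ in $J$. Since $x_{1,0}\neq0$, none of them vanishes.

Put $x_{s,s}=1$ and $x_{s,t}=x_{t,s}^*$. For $t_1<\dots<t_m$ the matrix $(x_{t_i,t_j})$ is positive. Indeed it equals $R\Delta R^*$, where $R$ is its lower triangular part and $\Delta$ is diagonal with entries $1$ and $1-x_{t_i,t_{i-1}}x_{t_i,t_{i-1}}^*$ for $i\geq2$. Hence
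\[
\Theta:\B(\ell^2(J))\to\M\bar\otimes\B(\ell^2(J)),\qquad\Theta(T)=(T_{ts}\,x_{t,s})_{t,s},
\]
is an injective UCP map. Comparing entries shows that it is multiplicative on the algebra $\mathcal T$ of lower triangular operators.

The algebra $\mathcal T$ is maximal subdiagonal for the diagonal expectation, and it is the algebra of an uncountable complete nest. By Larson's theorem it does not have factorization (Theorem 4.7, \cite{Lar}). So by Theorem \ref{known}(3) it contains a nonzero idempotent $T$ with zero diagonal. Then $\Theta(T)$ is a nonzero idempotent in $\A_0\amp$, contrary to Lemma \ref{cutoff}(1).
\end{proof}

\subsection{The converse to Szeg\H{o}'s theorem}

\begin{theorem}\label{main}
Let $\A$ be a weak* closed unital subalgebra of a von Neumann algebra $\M$ with separable predual. Assume that $\M$ is of type I or that $\A\cap\A^*$ is semifinite. Then $\A\bar\otimes\B(\ell^2)$ has factorization in $\M\bar\otimes\B(\ell^2)$ if and only if $\A$ is a scattered maximal subdiagonal algebra.
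\end{theorem}
\begin{proof}
If $\A\amp$ has factorization and $\M$ is of type I, then $\D$ is of type I by Theorem \ref{diagonal}. The result now follows from Theorems \ref{subdiag} and \ref{scattered}.
\end{proof}

The hypothesis on the diagonal cannot be removed, even when $\M$ is semifinite.

\begin{example}\label{core}
Let $\N$ be a type III factor with a faithful normal state, whose modular operator is $\Delta$ and modular group is $\sigma$. Let $\M=\N\rtimes_\sigma\R$ act on $L^2(\R,L^2(\N))$. Its commutant is generated by $\N'\otimes1$ and the unitaries $(\rho_rf)(t)=\Delta^{ir}f(t+r)$ (Section X.1, \cite{Tak}). Multiplication $W_s$ by $e^{-ist}$ implements the dual action $\theta$, which scales a trace on $\M$. Put $K_r=L^2([r,\infty),L^2(\N))$ and $\A=\{x\in\M:xK_0\subseteq K_0\}$. The $\rho_r$ translate these subspaces, so $\A$ preserves all of them, and $\D=\M^\theta=\N$.

Let $S\in\M$ be invertible. The subspaces $SK_r$ decrease continuously from the whole space to zero. They define a unitary group $W_s'$ in the same way as the $K_r$ define $W_s$. They are invariant under $\N'\otimes1$ and are translated by the $\rho_r$. Hence $W_s'$ and $W_s$ implement the same automorphism of $\M'$, and $W_s'W_s^*$ is a $\theta$-cocycle in $\M$. By the theorem of Connes and Takesaki, every cocycle of a trace scaling flow is a coboundary (\cite{CT}; Theorem XII.1.11, \cite{Tak}). So $W_s'=uW_su^*$ for a unitary $u\in\M$. This gives $SK_0=uK_0$, that is, $u^*S\in\A^{-1}$.

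Thus $\A\cong\A\amp$ has factorization. It is not subdiagonal, because a semifinite algebra has no faithful normal expectation onto a type III subalgebra \cite{Tom}.
\end{example}

\section{Applications to Completely Positive Maps and POVMs}\label{applications}

\subsection{Completely $C^*$-extreme maps}
The algebra $\M_\phi$ is of type I whenever $\Cs$ is a type I $C^*$-algebra, and in particular for every POVM. Proposition \ref{FZ} and Theorem \ref{diagonal} at once give a result on all $C^*$-extreme maps.

\begin{corollary}\label{range}
The range of a $C^*$-extreme POVM, or of a $C^*$-extreme map on a type I $C^*$-algebra, generates a type I von Neumann algebra.
\end{corollary}

To pass back from factorization to $C^*$-extremity, we need a supply of wandering vectors.

\begin{lemma}\label{wandering}
Suppose that $\A=\A_\phi$ is a scattered maximal subdiagonal algebra in $\M=\M_\phi$. Then there are orthogonal projections $p_j\in\D$ with sum $1$ and unit vectors
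\[
\zeta_j\in p_j\h\ominus[p_j\A_0p_j\h]
\]
such that the vector state of $\zeta_j$ on $\M$ is $\E$-invariant and has support $p_j$.
\end{lemma}
\begin{proof}
We first show that $z\h\neq[z\A_0z\h]$ for every nonzero projection $z\in\D$. By minimality $z\h\neq0$. The corner $z\A z$ is scattered and maximal subdiagonal, and it consists of all $x\in z\M z$ which preserve $z\h$. So we may take $z=1$.

Suppose that $\h=[\A_0\h]$. Then $\A_0\neq0$, and hence $\A_0\neq[\A_0\cdot\A_0]$. The algebra $\A$ has no nonzero idempotent in $\A_0$, so it has factorization. By Lemma \ref{cutoff}(2), the space $[\A_0\A_0\xi]=[H_0^2\A_0]$ is properly contained in $H_0^2$. Choose $0\neq\zeta\in H_0^2\ominus[H_0^2\A_0]$, with polar decomposition $\zeta=v|\zeta|$. By Theorem \ref{known}(2), $|\zeta|\in L^2(\D)$ and $v\xi\in[\zeta\D]$. For $a,c\in\A_0$ we get
\[
\langle\xi c^*,v^*a\xi\rangle=\langle v\xi,a\xi c\rangle=0 .
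\]
So $v^*\A_0\subseteq\A$ by Theorem \ref{known}(1). As $\h=[\A_0\h]$, it follows that $v^*\h\subseteq\h$, that is, $v^*\in\A$. But then $|\zeta|=v^*\zeta$ lies in $H_0^2\cap L^2(\D)=\{0\}$, a contradiction.

The state of a unit vector in $z\h\ominus[z\A_0z\h]$ vanishes on $\A_0+\A_0^*$, so it is $\E$-invariant. Its support is therefore a projection $p\in\D$ with $p\leq z$, and the vector is orthogonal to $p\A_0p\h$. A maximal orthogonal family of such supports has sum $1$.
\end{proof}

\begin{theorem}\label{ucp}
Let $\phi$ be a normalized POVM, or a UCP map on a type I $C^*$-algebra, or any UCP map for which $\phi(\Cs)'$ is semifinite. The following are equivalent.
\begin{enumerate}
\item $\phi$ is completely $C^*$-extreme.
\item $\A_\phi$ is a scattered maximal subdiagonal algebra in $\M_\phi$.
\item $\h$ is invariant under some scattered maximal subdiagonal algebra in $\M_\phi$.
\end{enumerate}
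The implication $(2)\Rightarrow(1)$ holds for every UCP map.
\end{theorem}
\begin{proof}
Either (1) or (3) implies that $\A_\phi\amp$ has factorization, by Proposition \ref{FZ} or Theorem \ref{scattered} respectively. Theorem \ref{main} then gives (2). Clearly (2) implies (3).

Assume (2). It holds for $\phi\amp$ as well, so it is enough to show that (2) makes $\phi$ $C^*$-extreme. The algebra $\A_\phi$ has factorization by Theorem \ref{known}(3). Let $\omega$ be a convex combination, with strictly positive weights, of the states of the vectors $\zeta_j$ in Lemma \ref{wandering}. It is faithful, normal and $\E$-invariant. Suppose that $D\in\M_\phi$ is positive and $V^*DV\geq\epsilon>0$. Since $a\zeta_j\in\h$ for $a\in\A_\phi$, we have $\omega(a^*(D-\epsilon)a)\geq0$. By Lemma \ref{cutoff}(3), $D\geq\epsilon$. Proposition \ref{FZ} completes the proof.
\end{proof}

The implication $(1)\Rightarrow(2)$ fails for general separable $C^*$-algebras. In Example \ref{core}, let $\phi$ be the compression to $K_0$ of a separable weak* dense unital $C^*$-subalgebra of $\M'$. The subspaces $\rho_rK_0$ have dense union, so this dilation is minimal, and $V^*DV\geq\epsilon$ implies $D\geq\epsilon$ for self-adjoint $D\in\M$. Hence $\phi\cong\phi\amp$ is $C^*$-extreme, while $\A_\phi$ is not subdiagonal.

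\subsection{Completely $C^*$-extreme POVMs}
Let $m$ be a probability measure on a measurable space $X$. Let $\B\subseteq L^\infty(X,m)$ be a maximal subdiagonal algebra whose expectation preserves $m$, and let $H^2(m)$ be its closure in $L^2(X,m)$. The \emph{Hardy POVM} of $(\B,m)$ is
\[
A\longmapsto P_{H^2(m)}M_{\chi_A}|_{H^2(m)} .
\]
We call it scattered if $\B$ is scattered. The choice $\B=L^\infty(X,m)$ gives a spectral measure, and $\B=H^\infty(\T)$ gives the Toeplitz POVM.

\begin{theorem}\label{povm}
Every scattered Hardy POVM is completely $C^*$-extreme. Every completely $C^*$-extreme POVM is unitarily equivalent to a countable direct sum of scattered Hardy POVMs. In particular, an irreducible completely $C^*$-extreme POVM has a dilation of multiplicity one.
\end{theorem}
\begin{proof}
The algebra associated with a Hardy POVM is $\B$, by Theorem \ref{known}(1). So the first assertion follows from Theorem \ref{ucp}.

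Let $\mu$ be completely $C^*$-extreme, with algebras $\A\subseteq\M$, and take $p_j,\zeta_j$ from Lemma \ref{wandering}. The $p_j$ commute with $\mu$, so $\mu$ is the direct sum of its restrictions to the spaces $p_j\h$. We have $p_j\hpi=[\M'\zeta_j]$, and $\M'$ is generated by the dilating spectral measure. Thus $p_j\hpi$ is identified with $L^2(X,m_j)$, where $m_j=\langle\zeta_j,\mu(\cdot)\zeta_j\rangle$. Under this identification $\zeta_j=1$ and $p_j\M p_j=L^\infty(X,m_j)$.

The corner $p_j\A p_j$ is a scattered maximal subdiagonal algebra, and its expectation preserves $m_j$. The space $p_j\h$ contains $H^2(m_j)$. It is also orthogonal to $(p_j\A_0p_j)^*\zeta_j$, whose closure is $H^2(m_j)^\perp$. Hence $p_j\h=H^2(m_j)$.
\end{proof}

Theorem \ref{ucp} decides which of these direct sums are completely $C^*$-extreme.

\begin{example}
In the setting of Example \ref{groups}, the Hardy POVM on $\widehat\Gamma$ is always $C^*$-extreme. This follows from Arveson's factorization theorem (Theorem 4.2.1, \cite{Arv67}), Lemma \ref{cutoff}(3) and Proposition \ref{FZ}. It is completely $C^*$-extreme for lexicographic $\mathbb Z^n$ but not for $\mathbb Q$. Thus Szeg\H{o}'s theorem with operator coefficients fails on $\widehat{\mathbb Q}$, and an infinite direct sum of copies of a $C^*$-extreme POVM need not be $C^*$-extreme.
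\end{example}

\subsection{The algebra $\ell^\infty$}
Banerjee, Bhat and Kumar asked whether all $C^*$-extreme maps on $\ell^\infty$ are $*$-homomorphisms (Question 8.1, \cite{BBK}). They are not, and an elementary argument settles the question for every commutative $C^*$-algebra. In this theorem we do not assume that dilations are separable.

\begin{theorem}\label{linfty}
Let $X$ be a compact Hausdorff space and let $\h$ be infinite dimensional. Every $C^*$-extreme UCP map from $C(X)$ to $\bh$ is a $*$-homomorphism if and only if $X$ has no nonempty perfect subset. In particular, $\ell^\infty$ has a $C^*$-extreme map which is not multiplicative.
\end{theorem}
\begin{proof}
If $X$ has no nonempty perfect subset, then every finite regular Borel measure on $X$ is concentrated on a countable set \cite{Sem}. As $\h$ is separable, every regular POVM on $X$ is then atomic. Atomic $C^*$-extreme POVMs are spectral (Theorem 3.11, \cite{BBK}).

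Otherwise $X$ maps continuously onto $[0,1]$ \cite{Sem}, and hence onto $\T$. So $C(\T)\subseteq C(X)$. For $\ell^\infty$, such an embedding is given by evaluation along a dense sequence in $\T$. The spectrum of $L^\infty(\T)$ is extremally disconnected, hence projective among compact Hausdorff spaces \cite{Gle}. The inclusion $C(\T)\subseteq L^\infty(\T)$ therefore extends to a unital $*$-homomorphism $\pi:C(X)\to L^\infty(\T)$. Put $\phi(f)=P_{H^2}M_{\pi(f)}|_{H^2}$. Its minimal dilation acts on $L^2(\T)$, with $\M_\phi=L^\infty(\T)$ and $\A_\phi=H^\infty(\T)$. By Theorem \ref{ucp}, $\phi$ is completely $C^*$-extreme, and the last paragraph of that proof shows that it is $C^*$-extreme. It is not multiplicative on $C(\T)$.
\end{proof}

\section{Conclusion}

We set out to describe $C^*$-extreme POVMs beyond the atomic case, and were led to ask which algebras have factorization. The main answers are these.
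\begin{itemize}
\item If the diagonal is semifinite, which is automatic in a type I algebra, then factorization with operator coefficients characterizes the scattered maximal subdiagonal algebras (Theorem \ref{main}).
\item The completely $C^*$-extreme maps on type I $C^*$-algebras are exactly the compressions to invariant subspaces of such algebras (Theorem \ref{ucp}).
\item Every completely $C^*$-extreme POVM is a countable direct sum of scalar Hardy POVMs (Theorem \ref{povm}).
\item A commutative unital $C^*$-algebra has only multiplicative $C^*$-extreme maps exactly when its spectrum has no nonempty perfect subset (Theorem \ref{linfty}).
\end{itemize}

Two cases remain outside these results. For type III diagonals, Example \ref{core} shows that a classification must include algebras coming from the modular flow. For finite diagonals, ordinary factorization is weaker than factorization with operator coefficients. Section \ref{continuity} still applies there, but our proof of Lemma \ref{weighted} does not, since it needs columns of arbitrary length. This leaves the following problem.

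\begin{question}
Let $\A$ have factorization in $\M$, and suppose that $\A\cap\A^*$ is finite. Must $\A$ be subdiagonal?
\end{question}

\end{document}
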